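\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\pbox}{p_{\mathrm{box}}}
\newcommand{\pbr}{p_{\mathrm{brick}}}
\begin{document}
\title{On piercing partitions of boxes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of a $d$-dimensional box is $k$-piercing if every axis-parallel line meets at least $k$ parts. We prove that if the parts are bricks, the least possible number of parts is $d2^{d-1}k+O_d(1)$ in every dimension. This was known only for $d\le 3$. For $d=3$ we obtain the exact value $12k-15$. If the parts are arbitrary sub-boxes, we show that the coefficient of $k$ is at most $\exp(d^{2/3+o(1)})$, so the exponential lower bound expected by Bucic et al.~\cite{BLLW} does not hold. When lines are replaced by flats of any dimension between $\sqrt d$ and $d/2$, we show that this coefficient is $\exp(d^{1/2+o(1)})$.
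\end{abstract}

\section{Introduction}

A \emph{box} is a product $A=A_1\times\cdots\times A_d$ of finite sets, and a \emph{sub-box} is a product of subsets $B_i\subseteq A_i$, called its \emph{sides}. If the $A_i$ are linearly ordered, a sub-box whose sides are intervals is a \emph{brick}. A \emph{line} in direction $i$ is obtained by fixing all coordinates except the $i$th. A family of sub-boxes is \emph{$k$-piercing} if every line meets at least $k$ of its members. Bucic et al.~\cite{BLLW} asked for the least size $\pbox(d,k)$ of a $k$-piercing partition of a large $d$-dimensional box into sub-boxes, and for the corresponding number $\pbr(d,k)$ for bricks. Duplicating an element of some $A_i$ does no harm, so for an upper bound we may choose the box as we like.

Both numbers equal $2^d$ when $k=2$, by a theorem of Alon et al.~\cite{ABHK}. Both equal $4(k-1)$ when $d=2$; for sub-boxes this is due to Holzman~\cite{H}. In general, Bucic et al. proved that
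\begin{equation}\label{known}
2^d+d2^{d-1}(k-2)\le \pbr(d,k)\le 3.92^dk
\end{equation}
and
\begin{equation}\label{knownbox}
e^{\Omega(\sqrt d)}k\le \pbox(d,k)\le 15^{d/2}k.
\end{equation}
The lower bound in (\ref{known}) counts only the bricks that meet the $d2^{d-1}$ edges of the box. Choi, Kim and Seo~\cite{CKS} came within one brick of it in dimension three, by constructing a partition of size $12k-15$ for every $k\ge3$. Our main result is that the edges give the answer in every dimension, up to a term independent of $k$.

\begin{theorem}\label{main}
For all $d,k\ge2$ we have $\pbr(d,k)\le d2^{d-1}k+12^d$. Consequently
\[
\pbr(d,k)=d2^{d-1}k+O_d(1).
\]
\end{theorem}

The lower bound in (\ref{known}) is nevertheless never attained once $d,k\ge3$, and for fixed $k$ it does not even have the right order of magnitude.

\begin{theorem}\label{lower}
For all $d,k\ge3$ we have
\[
\pbr(d,k)\ge 2^d+d2^{d-1}(k-2)+\frac{d(d-1)}{48}\,2^d.
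\]
In particular, $\pbr(3,k)=12k-15$ for every $k\ge3$.
\end{theorem}

In the two cases solved earlier, $k=2$ and $d=2$, arbitrary sub-boxes do no better than bricks. Bucic et al. expected a lower bound of the form $(1+\varepsilon)^dk$ for sub-boxes, and posed this as an open problem. We show that there is no such bound. (Throughout, $\log$ is to base $2$.)

\begin{theorem}\label{boxes}
There is an absolute constant $C$ such that for all $d,k\ge2$,
\[
\pbox(d,k)\le \exp\bigl(Cd^{2/3}\log^{4/3}d\bigr)\,k+O_d(1).
\]
\end{theorem}

This does not settle the problem for sub-boxes, since (\ref{knownbox}) has the exponent $1/2$ in place of $2/3$. Also, our upper bounds are aimed at large $k$, and do not improve those of~\cite{BLLW} when $k$ is fixed and $d$ grows.

Like the constructions in~\cite{BLLW,CKS}, ours first reserve some disjoint sub-boxes, and then slice each of them in a single direction. The difficulty is to find a small disjoint family that serves all the lines. In Section~2 we obtain one from the unique sign change of an increasing function, and this proves Theorem~\ref{main}. Theorems~\ref{lower} and~\ref{boxes} are proved in Sections~3 and~4. In Section~5 we treat flats of higher dimension, for which the exponent $1/2$ turns out to be correct, and families that need not cover the box.

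\section{Proof of Theorem~\ref{main}}

The \emph{level} of a dyadic rational $\theta$ is the least integer $\ell\ge0$ such that $2^\ell\theta$ is an integer. Let $D$ be the set of the $2^{d-1}$ numbers of level $d-1$ in the interval $(-1,1)$. We first work in the box $D^d$.

For $a\in D$ and $\theta\in(-1,1)\setminus\{a\}$, put
\[
g_a(\theta)=\begin{cases}(\theta-1)/2&\text{if }\theta<a,\\ (\theta+1)/2&\text{if }\theta>a.\end{cases}
\]
The map $g_a$ is strictly increasing, takes values in $(-1,1)$, and raises the level of every dyadic rational in its domain by exactly one. For $x\in D^d$ and $i\in[d]$ define
\begin{align*}
u_i(x)&=g_{x_d}\circ\cdots\circ g_{x_{i+1}}(0),\\
f_i(x)&=g_{x_{i-1}}\circ\cdots\circ g_{x_1}(-u_i(x)),
\end{align*}
where an empty composition is the identity. The $d-1$ maps here are applied to numbers of levels $0,1,\ldots,d-2$. None of these numbers is in $D$, so the definitions make sense. Moreover,
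\begin{equation}\label{levels}
u_i(x)\text{ has level }d-i,\qquad f_i(x)\in D.
\end{equation}
Let
\[
W_i=\{x\in D^d: x_i=f_i(x)\}.
\]
As $f_i(x)$ does not depend on $x_i$, every line in direction $i$ contains a point of $W_i$.

The computation of $f_i(x)$ compares each coordinate $x_t$, $t\ne i$, with one number, and that number is determined by the outcomes of the earlier comparisons. Fixing the $d-1$ outcomes therefore confines each such $x_t$ to an interval, and fixes the value of $f_i$. Hence
\begin{equation}\label{Wi}
\begin{array}{l}
W_i\text{ is a disjoint union of at most $2^{d-1}$ bricks,}\\
\text{each having a single point as its $i$th side.}
\end{array}
\end{equation}
Distinguishing between $x_i<f_i(x)$ and $x_i>f_i(x)$, we also see that
\begin{equation}\label{notWi}
D^d\setminus W_i\text{ is a disjoint union of at most $2^d$ bricks.}
\end{equation}

\begin{proposition}\label{disjoint}
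The sets $W_1,\ldots,W_d$ are pairwise disjoint, and the complement of their union is a disjoint union of at most $12^d$ bricks.
\end{proposition}

\noindent\textbf{Proof} Let $T$ be the set of numbers of level $d$ in $(-1,1)$. For $x\in D^d$ and $\theta\in T$ put
\[
F_x(\theta)=\theta+g_{x_d}\circ\cdots\circ g_{x_1}(\theta).
\]
The maps are now applied to numbers of level at least $d$, so this is well defined. The function $F_x$ is strictly increasing. It never vanishes, because its two terms have levels $d$ and $2d$. The points of $T$ interlace with the multiples of $2^{1-d}$ in $[-1,1]$. So there is exactly one such multiple $\pi(x)$ for which $F_x$ is negative at all points of $T$ below $\pi(x)$, and positive at all points of $T$ above it. We claim that
\begin{equation}\label{pivot}
x\in W_i\quad\Longrightarrow\quad \pi(x)=-u_i(x).
\end{equation}

Let $x\in W_i$, and let $\theta\in T$ satisfy $\theta>-u_i(x)$. By monotonicity,
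\[
\theta':=g_{x_{i-1}}\circ\cdots\circ g_{x_1}(\theta)>f_i(x)=x_i.
\]
Hence $g_{x_i}(\theta')=(\theta'+1)/2>0$. Applying the remaining maps, and using monotonicity again, we get
\[
g_{x_d}\circ\cdots\circ g_{x_1}(\theta)>g_{x_d}\circ\cdots\circ g_{x_{i+1}}(0)=u_i(x).
\]
Thus $F_x(\theta)>\theta+u_i(x)>0$. Reversing all the inequalities shows that $F_x(\theta)<0$ when $\theta<-u_i(x)$. Since $-u_i(x)$ is a multiple of $2^{1-d}$, this proves (\ref{pivot}).

By (\ref{levels}) and (\ref{pivot}), if $x\in W_i$ then $\pi(x)$ lies in $(-1,1)$ and has level $d-i$. This determines $i$, so the sets $W_i$ are pairwise disjoint.

For the second assertion, let $P_a=\{x:\pi(x)=a\}$. Suppose first that $a$ is one of the $2^d-1$ multiples of $2^{1-d}$ in $(-1,1)$. Then $x\in P_a$ if and only if
\[
F_x(a-2^{-d})<0<F_x(a+2^{-d}).
\]
Compute these two values side by side. At step $t$, the coordinate $x_t$ is below, between or above the two current numbers. Each of the at most $3^d$ sequences of outcomes defines a brick on which both values are constant. So $P_a$ is a disjoint union of at most $3^d$ bricks. Only one of the sets $W_i$ can meet $P_a$, namely the one for which $a$ has level $d-i$. By (\ref{notWi}), the rest of $P_a$ is a disjoint union of at most $6^d$ bricks.

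If $a=\pm1$, then $P_a$ meets no $W_i$. It is defined by the sign of $F_x$ at a single point, so it is a disjoint union of at most $2^d$ bricks. The total is at most $(2^d-1)6^d+2^{d+1}\le12^d$. $\square$

\bigskip

To finish the proof of Theorem~\ref{main}, replace each element of $D$ by a block of $k$ consecutive integers, preserving the order. This turns (\ref{Wi}) and Proposition~\ref{disjoint} into a brick partition of $[n]^d$, where $n=2^{d-1}k$. Each brick coming from $W_i$ now has an $i$th side of length $k$, and we cut it in direction $i$ into $k$ bricks. Every line in direction $i$ passes through one of the bricks coming from $W_i$, and so meets all of its $k$ slices. The resulting partition is $k$-piercing and has at most $d2^{d-1}k+12^d$ parts. The matching lower bound is (\ref{known}). $\square$

\section{Proof of Theorem~\ref{lower}}

Consider a $3$-piercing brick partition of $[n]^d$. No side of a brick contains both $1$ and $n$, since that brick would contain a whole line. Call a side \emph{inner} if it contains neither $1$ nor $n$. Every line in direction $i$ meets at least three bricks, and hence meets a brick whose $i$th side is inner.

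\begin{proposition}\label{hole}
Every $3$-piercing brick partition of $[n]^3$ has a brick with at least two inner sides.
\end{proposition}

\noindent\textbf{Proof} Suppose not. Denote the coordinates by $x,y,z$. Fixing $z$ gives a \emph{layer}, which we regard as a partition of the square $[n]^2$ into rectangles. Call a rectangle a \emph{column} if its $x$-side is inner. Its $y$-side then contains $1$ or $n$, and we call the column \emph{south} or \emph{north} accordingly. Similarly, a \emph{row} is a rectangle with an inner $y$-side, and it is \emph{west} or \emph{east} according as its $x$-side contains $1$ or $n$.

A \emph{column pair} $(S,N)$ consists of a south and a north column of the same layer whose $y$-sides cover $[n]$. A \emph{row pair} $(W,E)$ consists of a west and an east row of the same layer whose $x$-sides cover $[n]$. In each layer, every line in direction $x$ meets a column. So a south column and a north column with longest $y$-sides form a column pair. Likewise, a west row and an east row with longest $x$-sides form a row pair.

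A column and a row from consecutive layers are disjoint as subsets of $[n]^2$. Indeed, otherwise they would come from two bricks that are consecutive on a line in direction $z$. Neither brick has an inner $z$-side, so they would fill that line.

Now take a column pair $(S,N)$ and a row pair $(W,E)$, from the same layer or from consecutive layers. The $y$-sides of $W$ and $E$ are disjoint, since a line covered by $W\cup E$ could meet neither $S$ nor $N$. We claim the following.

\begin{itemize}
\item[$(*)$] If $W$ lies above $E$, then the $y$-sides of $S$ and $W$ are disjoint, the $x$-side of $S$ is contained in that of $W$, and the $x$-side of $N$ is disjoint from that of $W$.
\end{itemize}

To see this, take any $y$ in the $y$-side of $W$ and any $y'$ in that of $E$, so that $y'<y$. Neither $S$ nor $N$ has both $y$ and $y'$ in its $y$-side, for it would then meet $W$ or $E$. Hence $S$ misses height $y$ and $N$ misses height $y'$. It follows that $S$ reaches height $y'$ and $N$ reaches height $y$. So the $x$-side of $S$ avoids that of $E$, and the $x$-side of $N$ avoids that of $W$. This gives $(*)$.

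In particular, if $W$ lies above $E$ then $S$ lies to the left of $N$. By reflection, if $W$ lies below $E$ then $S$ lies to the right of $N$. Therefore the same alternative holds for all row pairs in all layers. Reflecting the box if necessary, we assume that $W$ always lies above $E$.

Fix a layer, and choose $S,N,W,E$ in it as long as possible. Let $[1,h]$ be the $y$-side of $S$ and $[1,w]$ the $x$-side of $W$. Let $R$ be the rectangle containing the point $(w,h+1)$. We show that $R$ is a west row. We may assume that $R\ne W$, and then:
\begin{itemize}
\item The $y$-side of $R$ does not contain $n$, because by $(*)$ the row $W$ passes above $(w,h+1)$.
\item The $x$-side of $R$ does not contain $n$, because $N$ reaches height $h+1$ and lies to the right of $w$.
\item The $y$-side of $R$ does not contain $1$. Otherwise, either $R$ would be a south column longer than $S$, or it would contain $[1,w]\times[1,h+1]$, which by $(*)$ properly contains $S$.
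\end{itemize}
So $R$ is a row and is not an east row, as claimed.

Thus $(R,E)$ is a row pair. Apply $(*)$ to it and to a longest column pair $(S',N')$ in an adjacent layer. We find that $S'$ does not reach height $h+1$. Exchanging the roles of the two layers, we conclude that $h$ is the same in both, and hence in all layers. But then the point $(1,h+1)$ lies in a row in every layer. The line through it in direction $z$ meets only bricks with an inner $y$-side, and so meets no brick with an inner $z$-side. This is a contradiction. $\square$

\bigskip

Now let $d,k\ge3$, and take a $k$-piercing brick partition of $[n]^d$. We count the bricks according to their number of inner sides. The corners of the box lie in $2^d$ distinct bricks with no inner side. Each edge meets at least $k-2$ bricks with exactly one inner side, and each such brick meets only one edge. These two counts give the lower bound in (\ref{known}).

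The box has $\binom d32^{d-3}$ faces of dimension three. Proposition~\ref{hole} applies to the partition induced on each of them, and yields a brick that meets the face and has two or three inner sides. A brick with two inner sides meets exactly $d-2$ of these faces, and a brick with three inner sides meets exactly one. So the number of such bricks is at least
\[
\frac1{d-2}\binom d32^{d-3}=\frac{d(d-1)}{48}\,2^d.
\]
For $d=3$ the total is $12k-15$, which is the size of the partition constructed in~\cite{CKS}. $\square$

\section{Proof of Theorem~\ref{boxes}}

We begin with a reduction, stated in a form that will also serve in Section~5. A \emph{$j$-flat} is obtained by fixing $d-j$ coordinates; the other $j$ coordinates are its \emph{directions}. Let $\pbox(d,k;j)$ be the least size of a partition of a $d$-dimensional box into sub-boxes such that every $j$-flat meets at least $k$ parts. Thus $\pbox(d,k;1)=\pbox(d,k)$.

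\begin{proposition}\label{slice}
Let $W_1,\ldots,W_d$ be pairwise disjoint subsets of a box $A$. Suppose that each $W_i$ is a union of sub-boxes, which may overlap, and that $m$ sub-boxes are used altogether. If every $j$-flat meets $W_i$ for one of its directions $i$, then $\pbox(d,k;j)\le mk+m^d|A|$.
\end{proposition}

\noindent\textbf{Proof} Number the sub-boxes $B^1,\ldots,B^m$, and replace each $A_i$ by $A_i\times[m]\times[k]$. For $B^\ell\subseteq W_i$ and $c\in[k]$, let $B^{\ell,c}$ consist of the points that project into $B^\ell$ and whose $i$th coordinate has the form $(\cdot,\ell,c)$. These $mk$ sub-boxes are pairwise disjoint. Indeed, two that come from the same $W_i$ differ in the $i$th coordinate, and two that come from different sets $W_i$ have disjoint projections. By the hypothesis, every $j$-flat meets all of $B^{\ell,1},\ldots,B^{\ell,k}$ for some $\ell$. The uncovered set is a disjoint union of at most $m^d|A|$ copies of $[k]^d$. $\square$

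\bigskip

We think of the coordinates as $d$ players, and of $W_i$ as the event that player $i$ wins. Whatever the others have chosen, each player must have a winning choice, yet there must never be two winners.

Suppose that each player $i$ holds a vector $z_i\in\{0,1\}^d$. For $i\ne j$, say that $i$ \emph{beats} $j$ if $z_i(j)+z_j(i)$ is odd and $i<j$, or is even and $i>j$. This defines a tournament. Given the other vectors, any player can choose a vector that beats everyone. Certifying such a victory directly takes $d-1$ bits, and so $2^{d-1}$ sub-boxes. We will arrange that a winner has to beat only the players on a few short lists.

Put $s=\lceil(d\log^2d)^{1/3}\rceil$, and divide the players into $r=\lceil d/s\rceil$ \emph{classes} of size at most $s$. Let $i$ belong to the class $V$. The set $A_i$ consists of the pairs $x_i=(z_i,M_i)$, where $z_i\in\{0,1\}^d$ and $M_i$ is a $0$--$1$ matrix indexed by $V\times V$, subject to two conditions:
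\begin{itemize}
\item[(a)] row $i$ of $M_i$ is the restriction $z_i|_V$;
\item[(b)] in the tournament on $V$ defined by the rows of $M_i$, player $i$ beats all others.
\end{itemize}
At a point $x$, the \emph{true matrix} of $V$ is the one whose row $j$ is $z_j|_V$, for each $j\in V$. Call $i$ \emph{informed} if $M_i$ is the true matrix of its class. By (b), each class has at most one informed player.

The next proposition combines two standard tools: small dominating sets in tournaments (see Erd\H{o}s~\cite{E}), and polynomial fingerprints (see~\cite{KN}).

\begin{proposition}\label{short}
For each class $V$, the box $\prod_{i\in V}A_i$ can be covered by $2^{O(\log^2s)}$ sub-boxes $Q$ with the following property. There is a list $L(Q)\subseteq V$ of size at most $1+\log s$ such that, at every point of $Q$, no player of $V\setminus L(Q)$ is informed.
\end{proposition}

\noindent\textbf{Proof} Take a prime $q$ with $s^2<q\le2s^2$. For $\lambda\in\mathbb F_q$ and $v\in\{0,1\}^V$, let $\varphi_\lambda(v)$ be the value at $\lambda$ of the polynomial of degree less than $s$ whose coefficients are the entries of $v$. Two distinct vectors have the same value for fewer than $s$ choices of $\lambda$.

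For each nonempty $L\subseteq V$ of size at most $1+\log s$, each $\lambda\in\mathbb F_q$, and each $(c_j)_{j\in L}\in\mathbb F_q^L$, define a set $Q$ with $L(Q)=L$ by the conditions
\begin{align*}
&\varphi_\lambda(z_j|_V)=c_j&&\text{for every }j\in L,\\
&\varphi_\lambda(\text{row $j$ of }M_i)\ne c_j\text{ for some }j\in L&&\text{for every }i\in V\setminus L.
\end{align*}
Each condition involves the choice of one player, so $Q$ is a sub-box. On $Q$, no player of $V\setminus L$ is informed. The number of choices of $L$, $\lambda$ and $(c_j)$ is $2^{O(\log^2s)}$.

It remains to check that every point is covered. In the true tournament on $V$, repeatedly select a player who beats at least half of the other remaining players, and remove it together with those it beats. The selected players form a set $L$ of size at most $1+\log s$, and each $i\in V\setminus L$ is beaten by some $j(i)\in L$. Row $i$ of $M_i$ is true by (a), whereas $i$ beats $j(i)$ according to $M_i$ by (b). Hence row $j(i)$ of $M_i$ is not the true row. As $q>s^2$, a single $\lambda$ distinguishes these two rows for all $i\in V\setminus L$. Take this $\lambda$ and the true values $c_j$. $\square$

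\bigskip

Let $i$ belong to the class $V$. We define $W_i$ to be the set of points $x$ such that $i$ is informed and, for every class $V'\ne V$, the restriction of $x$ to $V'$ lies in some sub-box $Q_{V'}$ from Proposition~\ref{short} for which $i$ beats all members of $L(Q_{V'})$.

Every line in direction $i$ meets $W_i$: choose $z_i$ so that $i$ beats everyone, and let $M_i$ be the resulting true matrix. Next, suppose that $x\in W_i\cap W_j$ with $i\ne j$. Both players are informed, so they are in different classes. Being informed, $j$ is on the list that $i$ uses for the class of $j$. Hence $i$ beats $j$, and symmetrically $j$ beats $i$, which is impossible. So the sets $W_i$ are pairwise disjoint.

Finally, specify the true matrix of $V$, the sub-boxes $Q_{V'}$, and the bit $z_j(i)$ for each listed player $j$. With these data fixed, all the requirements in the definition of $W_i$ become conditions on single players, and so define a sub-box. The sets $W_1,\ldots,W_d$ are therefore unions of at most
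\[
d\cdot2^{s^2}\cdot\bigl(2^{O(\log^2s)}\bigr)^{r}=\exp\bigl(O(d^{2/3}\log^{4/3}d)\bigr)
\]
sub-boxes in all. Proposition~\ref{slice} completes the proof. $\square$

\section{Generalizations and reformulations}

\subsection{Flats of higher dimension}

Piercing by planes was considered in~\cite{CKS} for bricks in dimension three. The numbers $\pbox(d,k;j)$ also fit the hypergraph formulation in~\cite{H}. There, one decomposes a complete $d$-partite hypergraph into complete $d$-partite subhypergraphs, and we now require that any $d-j$ vertices from distinct vertex classes lie together in at least $k$ of them. For $j\ge\sqrt d$ we can remove the gap between the exponents $1/2$ and $2/3$.

\begin{theorem}\label{flats}
Let $k\ge2$ and $1\le j<d$. Then
\[
\pbox(d,k;j)\ge \exp\Bigl(\frac{d-j}{\sqrt{8d}}\Bigr)\,k.
\]
If $j\ge\sqrt d$, then also
\[
\pbox(d,k;j)\le\exp\bigl(O(\sqrt d\,\log(2d/j))\bigr)\,k+O_d(1).
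\]
\end{theorem}

Thus the coefficient of $k$ is $\exp(d^{1/2+o(1)})$ throughout the range $\sqrt d\le j\le d/2$, and it is $e^{\Theta(\sqrt d)}$ for $j=\lfloor d/2\rfloor$.

\bigskip

\noindent\textbf{Proof} The lower bound adapts the argument of~\cite{BLLW} for lines. Consider $m\ge2$ nonempty disjoint sub-boxes of a box of dimension at most $d$. Let $\mu$ be the largest number of them that can be missed by fixing one coordinate. In any one direction, at most $2\mu$ of the sides have density at most $1/2$, by averaging. Each side is disjoint from at most $\mu$ others, and of two disjoint sides at least one has density at most $1/2$. So each direction separates at most $2\mu^2$ pairs. Hence $m^2/4\le\binom m2\le2d\mu^2$, that is, $\mu\ge m/\sqrt{8d}$.

Apply this $d-j$ times, each time within the flat just obtained. At least $k\ge2$ parts remain at every stage. A partition with $m$ parts therefore satisfies $k\le m(1-1/\sqrt{8d})^{d-j}$, which gives the lower bound.

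For the upper bound put $r=\lceil\sqrt d\,\rceil\le j$ and $t=\lfloor2d/r\rfloor$. Erd\H{o}s~\cite{E} proved that there is a tournament on $O(t^22^t)$ vertices in which any set of at most $t$ vertices is beaten by a common vertex. Replace each vertex by $d+1$ copies, orienting the edges between copies of the same vertex arbitrarily. We obtain a tournament on a set $\Lambda$ of $e^{O(\sqrt d)}$ \emph{labels}, in which any set of at most $t$ labels is beaten by more than $d$ labels. Let $A_i=\Lambda\times[r]$ for every $i$.

For an $r$-set $J\subseteq[d]$, a label $a$ and a function $h:\Lambda\to[r]$, define a sub-box $B(J,a,h)$ as follows.
\begin{itemize}
\item If $i$ is the $p$th element of $J$, then $x_i=(a,p)$.
\item If $i\notin J$, then $x_i=(b,p)$ where $b\ne a$, and $p\ne h(b)$ whenever $b$ beats $a$.
\end{itemize}
If $J\ne J'$, then $B(J,a,h)$ and $B(J',a',h')$ are disjoint. For $a=a'$ this holds because $J$ is exactly the set of coordinates with label $a$. Otherwise we may assume that $a'$ beats $a$. Every point of $B(J',a',h')$ has a coordinate equal to $(a',h(a'))$, and no point of $B(J,a,h)$ has one.

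Call a label \emph{popular} at a point $y$ if it occurs in at least $r/2$ coordinates of $y$. There are at most $t$ popular labels. Call $h$ \emph{good} for $y$ if no coordinate of $y$ equals $(b,h(b))$ with $b$ unpopular. If the label $b$ occurs $n_b$ times, then a random $h$ is good with probability at least
\[
\prod_{b\text{ unpopular}}\Bigl(1-\frac{n_b}r\Bigr)\ge4^{-d/r},
\]
since $1-\xi\ge4^{-\xi}$ for $0\le\xi\le1/2$. There are $e^{O(d^{3/2})}$ points. By the union bound, some family $\mathcal H$ of $e^{O(\sqrt d)}$ functions contains a good function for every point. Similarly, a random $r$-set lies in a given $j$-set with probability $\binom jr/\binom dr\ge(j/ed)^r$. So there is a family $\mathcal J$ of at most $\lceil d(ed/j)^r\rceil$ such $r$-sets for which every $j$-set contains a member of $\mathcal J$.

Let $W_i$ be the union of the sub-boxes $B(J,a,h)$ with $J\in\mathcal J$, $\min J=i$, $a\in\Lambda$ and $h\in\mathcal H$. These sets are pairwise disjoint, and use $\exp(O(\sqrt d\log(2d/j)))$ sub-boxes in all.

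Given a $j$-flat, pick a point $y$ in it and a set $J\in\mathcal J$ among its directions. Pick $h\in\mathcal H$ good for $y$, and a label $a$ that beats all popular labels and does not occur in $y$. Changing the coordinates of $y$ in $J$ to $(a,1),\ldots,(a,r)$ gives a point of the flat that lies in $B(J,a,h)$. Proposition~\ref{slice} now applies. $\square$

\subsection{Disjoint families and unequal piercing numbers}

Holzman~\cite{H} noted that his lower bound in dimension two uses only the disjointness of the parts. If we drop the requirement of covering the box, the additive terms in our upper bounds disappear.

\begin{corollary}
Let $d,k\ge2$. The least size of a $k$-piercing family of disjoint bricks lies between $d2^{d-1}(k-2)$ and $d2^{d-1}k$. For disjoint sub-boxes it lies between $e^{\Omega(\sqrt d)}k$ and $\exp(d^{2/3+o(1)})k$.
\end{corollary}

Indeed, the sliced parts alone are $k$-piercing in both constructions. The count of bricks with one inner side in Section~3, and the lower bound in Theorem~\ref{flats}, use only disjointness. For $k=2$, this shows that the bound $2^d$ of~\cite{ABHK} fails by an exponential factor for disjoint families.

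One may also require lines in direction $i$ to meet at least $k_i\ge2$ parts, as Ackerman and Pinchasi~\cite{AP} did for $d=2$. Using blocks of length $k_i$ in direction $i$ in Section~2, and counting along the edges as before, shows that the least size of such a brick partition is $2^{d-1}(k_1+\cdots+k_d)+O_d(1)$.

\subsection{Two remaining questions}

For bricks, only the additive term is now unknown, and it is open from $d=4$ on. The bounds in (\ref{known}) and Theorem~\ref{main} have ratio tending to $1$ as $d\to\infty$ with $k\ge6^d$. By Theorem~\ref{lower}, the edge count has the wrong order of magnitude when $3\le k=o(d)$.

\begin{question}
How fast must $k$ grow with $d$ in order that $\pbr(d,k)=(1+o(1))d2^{d-1}k$?
\end{question}

For sub-boxes, Theorem~\ref{flats} shows that a lower bound with an exponent above $1/2$ would have to use a property of lines that fails for flats of dimension $\sqrt d$.

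\begin{question}
Is there a constant $\gamma$ such that $\limsup_{k\to\infty}\pbox(d,k)/k=\exp(d^{\gamma+o(1)})$? If so, where in $[1/2,2/3]$ does it lie?
\end{question}

\end{document}
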